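\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\iy}{\infty}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{\bf Determinants of Hankel Matrices with General Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of Hankel determinants, up to a factor $1+o(1)$, for all
log-concave weights. No smoothness is assumed, and the weight may vary arbitrarily
with the size of the matrix. We also show that the Szeg\H o-type formula known for
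perturbations of the Laguerre weight holds for an arbitrary almost everywhere
positive weight precisely when its moment problem is determinate.
\end{abstract}

\section{Introduction}

We study the large $n$ behavior of the Hankel determinants
\[D_n(w)=\det\Big(\int x^{i+j}w(x)\,dx\Big)_{i,j=0}^{n-1}\]
when very little is assumed about the weight $w$. They are the partition functions
of the unitary ensembles of random matrix theory.

On a finite interval the problem goes back to Szeg\H o \cite{Sz} and Hirschman
\cite{H}. Basor, Chen and Widom \cite{BCW} solved it for $x^\nu e^{-x}U(x)$ on
$(0,\iy)$, where $U$ has no zeros and $U-1$ is a Schwartz function. Their answer
has two factors: the Laguerre determinant, which is known exactly, and a factor of
Szeg\H o type which accounts for $U$. Later work replaced the Laguerre weight by
$e^{-nV}$ with $V$ analytic \cite{EM,BG,CG,CFWW}, recently with certain singular
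edges \cite{DDL}. Without analyticity, the general results we know of \cite{LL,LS}
give $\log D_n$ with an error $o(n)$; see also \cite{DMP,So} for Freud weights.
Here the first factor is extended to all log-concave weights and the second to
arbitrary weights.

To state the main result, let $w=e^{-Q}$, where $Q:\R\to(-\iy,\iy]$ is convex and
lower semicontinuous and $0<\int w<\iy$. The support of $w$ may be an interval, a
half-line or the line, and $w$ may depend on $n$ in any way. Let $\sigma$ be the
positive measure of mass $n$ which minimizes
\[\iint\log\frac1{|x-y|}\,d\sigma(x)\,d\sigma(y)+\int Q\,d\sigma,\]
and let $I_n$ be the minimum. The support of $\sigma$ is an interval $[a,b]$, and
for some constant $\ell$ the function
\[\Delta(x)=Q(x)-2\int\log|x-y|\,d\sigma(y)-\ell\]
is nonnegative and vanishes on $[a,b]$ \cite[Theorems I.1.3 and IV.1.10]{ST}. The
Coulomb fluid approximation to $D_n(w)$ is $(2\pi)^ne^{-I_n}$. The corrections to
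it are described by the following data.

Define $\delta_\pm$ by $\sigma([a,a+\delta_-])=\sigma([b-\delta_+,b])=1$. The
{\em profile} of the left edge is the pair of functions
\[N(s)=\sigma([a,a+s\delta_-]),\qquad W(s)=e^{-\Delta(a-s\delta_-)}\qquad(s>0),\]
and that of the right edge is defined by reflection. Profiles are said to converge
if $N$ converges locally uniformly and $W$ converges in $L^1$. Finally, put
$x=\frac{a+b}2-\frac{b-a}2\cos\theta$, let $\Phi(\theta)$ be the odd function equal
to $2\pi\sigma([a,x])$ for $0\le\theta\le\pi$, and set
\[B=\sum_{k\ge1}k\,|(e^{i\Phi})_{-k}|^2,\]
where the subscript denotes a Fourier coefficient.

We prove that every sequence of log-concave weights has a subsequence along which
the two profiles converge, and that whenever they converge to $X_-$ and $X_+$,
\begin{equation}\label{main}
D_n(w)=(2\pi)^n\,e^{-I_n-B/2}\left(\frac{\delta_-\delta_+}{(b-a)^2}\right)^{1/16}
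\tau(X_-)\,\tau(X_+)\,(1+o(1)).
\end{equation}
Here $\tau(X)$ is a positive number which depends only on $X$. It is given by
operator determinants on the line. In particular the explicit factors in
(\ref{main}) give $D_n(w)$ within absolute constant factors, for all log-concave
weights at once.

Thus one exponent, $1/16$, governs soft edges, hard edges and everything between
them. It is the dimension of the twist field in the conformal field theory
heuristics for matrix models \cite{K}. The factor containing it always lies between
$cn^{-1/4}$ and $Cn^{-1/12}$, the orders for the Legendre and Hermite weights.
The term $B$ is not seen for the classical weights, where it is absorbed in the
constant. We show that $B\le C\log\log n$ always, and that this order is attained.
So for general log-concave weights the Coulomb fluid formula, even with the exact
contributions of both edges, can be wrong by a power of $\log n$.

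For regular edges everything in (\ref{main}) can be evaluated. For example, let $V$
be a fixed convex function such that $V'$ exists near $a$ and $b$ and is H\"older
continuous there with exponent greater than $1/2$. Nothing more is required
elsewhere. Then the formula familiar from the analytic case holds:
\begin{equation}\label{soft}
D_n(e^{-nV})\sim\frac{(2\pi)^n\,e^{-I_n+\zeta'(-1)}}{n^{1/12}\,(V_-V_+)^{1/24}},
\qquad
V_\pm=\frac{b-a}{8\pi}\int_a^b\Big(\frac{y-a}{b-y}\Big)^{\pm1/2}V''(dy).
\end{equation}

Our second result needs no convexity. Let $\mu$ be any positive measure on
$[0,\iy)$ with finite moments and with $\mu'>0$ almost everywhere. Let $K_n$ be
the reproducing kernel for the polynomials of degree less than $n$ in $L^2(\mu)$.
We prove that
\begin{equation}\label{ratio}
\frac{D_n(e^g\mu)}{D_n(\mu)}\sim\exp\left\{\int g(x)K_n(x,x)\,d\mu(x)
+\frac1{16\pi^2}\iint_{\R^2}\Big(\frac{g(x^2)-g(y^2)}{x-y}\Big)^2dx\,dy\right\}
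\end{equation}
for all $g$ in a Lipschitz class if and only if the moment problem for $\mu$ is
determinate, and we prove the analogue on the whole line. For Schwartz functions
the last term equals $\frac1{2\pi^2}\int_0^\iy xS(x)^2dx$, where
$S(x)=\int_0^\iy\cos(xy)\,g(y^2)\,dy$. This is the constant of \cite{BCW}, which is
therefore universal. For measures on a bounded interval a result of this kind is
due to Breuer and Duits \cite{BD}. Relative asymptotics of the orthogonal
polynomials on a half-line, under Carleman's condition, are due to L\'opez
Lagomasino \cite{Lo}.

For the proof of (\ref{main}) we alter $w$ near the two edges so that an exact
identity of Basor and Ehrhardt \cite{BE}, of the type found in \cite{GC,BO},
applies. This leaves the determinant of a Hankel operator whose symbol is
essentially $e^{i\Phi}$. Convexity makes the density of $\sigma$ a Green potential,
and from this we show that the bulk contributes little to the operator in the
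Schatten class $S_3$, although not in Hilbert--Schmidt norm. The estimate uses a
nonanalytic extension of the symbol, an idea which McLaughlin and Miller \cite{MM}
applied to orthogonal polynomials with smoother weights. The proof of
(\ref{ratio}), in Section 6, is independent of the rest.

\section{Preliminaries}

In Sections 2--4 the letters $c$ and $C$ denote positive absolute constants,
$\asymp$ means that a ratio lies between two such constants, and $n$ is large.
The two sides of (\ref{main}) behave in the same way under affine changes of
variable, so we take $[a,b]=[-1,1]$. We use the coordinates
\[x=-\cos\theta=\tanh t,\qquad \xi=\tan(\theta/2),\qquad |\xi|=e^t.\]
Here $\theta$ runs over the circle and $\xi$ over the whole line. When an odd
function is regarded as a function of $t$, we mean its values for $\xi>0$. The
reflection $x\to-x$ interchanges the edges, and we usually discuss only the left one.

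\begin{lemma}\label{green}
Let $m$ be the measure $Q''/2\pi^2$ on $(-1,1)$, carried to the $t$-axis, and let
$\Lambda(t)=\log\coth(|t|/2)$. Then $\sigma$ has, with respect to $dx$, the density
\[\rho=\Lambda*m+c_1e^{-t}+c_2e^t,\qquad c_1,c_2\ge0.\]
\end{lemma}
\proof Let $R(z)=\pi^{-1}\int|\Im z|\,|z-y|^{-2}d\sigma(y)$. In the upper half-plane
$\pi R$ is the vertical derivative of the harmonic function
$\int\log|z-y|\,d\sigma(y)$, whose boundary values on $(-1,1)$ are $(Q-\ell)/2$.
Let $\Omega$ be the plane cut along $(-\iy,-1]$ and $[1,\iy)$. By Green's formula
the distributional Laplacian of $R$ in $\Omega$ is $-Q''/\pi$, carried by $(-1,1)$.
So $R$ extends to a positive superharmonic function on $\Omega$. It tends to zero
at all boundary points except $\pm1$.

The map $z=\tanh t$ identifies $\Omega$ with the strip $|\Im t|<\pi/2$, whose Green
function at real points is $\Lambda(t-s)$. By the Riesz decomposition, $R$ is the
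Green potential of $m$ plus a nonnegative harmonic function vanishing on both sides
of the strip. Such a function has the form
$(c_1e^{-\Re t}+c_2e^{\Re t})\cos(\Im t)$. Since $R$ is the Poisson integral of
$\sigma$, and $\sigma$ has no atoms, the lemma follows.\medskip

Put $p=d\Phi/dt=2\pi\rho\sech^2t$ and
\[r(t)=\int e^{-|t-s|}m(ds)+c_1e^{-t}+c_2e^t,\qquad M(t)=r(t)\sech^2t,\qquad
\kappa_j=\frac{m([j-3,j+3])}{r(j)}.\]
Roughly, $M(t)$ is the number of particles in a unit interval of the $t$-axis. Let
$t_-$ and $t_+$ correspond to $a+\delta_-$ and $b-\delta_+$, and set
\[\eps_-=e^{t_-},\qquad\eps_+=e^{-t_+},\qquad d(t)=\min(t-t_-,\,t_+-t).\]
Then $\delta_\pm/(b-a)=\eps_\pm^2/(1+\eps_\pm^2)$.

\begin{lemma}\label{growth}
We have

{\rm(i)} $p\ge M$, $\kappa_j\le C$ and $\int_{j-2}^{j+2}p^2dt\le CM(j)^2$;

{\rm(ii)} $c/n\le\eps_\pm\le Cn^{-1/3}$, and $M(t)\ge ce^{d(t)}$ on $[t_-,t_+]$;

{\rm(iii)} $N(s)\le C(s^{1/2}+s^{3/2})$, and $\xi\mapsto\Phi(\eps_-\xi)$ is bounded
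in the Sobolev space $W^{1,2}$ on each bounded interval as $n\to\iy$;

{\rm(iv)} $W$ is nonincreasing and $W(s)\le(1+s)^2e^{-2s}$.

\noindent Consequently every sequence of profiles has a convergent subsequence.
\end{lemma}
\proof Part (i) holds because $\Lambda\ge2e^{-|t|}$, $\Lambda\in L^2$, and
$\Lambda\le Ce^{-|t|}$ for $|t|\ge1$. Since $\log r$ has Lipschitz constant 1,
\begin{equation}\label{M}
ce^{t-s}\le M(t)/M(s)\le Ce^{3(t-s)}\qquad(s\le t\le0).
\end{equation}
Summing over unit intervals gives $\Phi(t)\asymp M(t)$ for $t\le0$, and similarly at
the other end. Hence $M(0)\asymp n$ and $M(t_\pm)\asymp1$. Now (ii) and (iii)
follow from (i) and (\ref{M}).

The function $s\mapsto\Delta(a-s\delta_-)$ is either infinite for all $s>0$, or
convex and nonnegative with limit zero at $s=0$. In the second case it is
nondecreasing, and its second derivative is at least
$2\int(s+y)^{-2}dN(y)\ge2(1+s)^{-2}$. This gives (iv). The last statement follows
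from the theorems of Arzel\`a--Ascoli and Helly.\medskip

Next we alter the weight. Fix an even function $\chi_0\le1$ which is smooth and
positive away from $0$, equals $|\xi|$ near $0$, and equals $1$ for $|\xi|\ge1$. Put
\[\chi=\chi_0(\xi/\eps_-)\,\chi_0(1/(\eps_+\xi)),\qquad w_0=w\chi\,1_{[-1,1]}.\]
Thus $w_0\le w$, with equality on $[a+\delta_-,b-\delta_+]$. The function
$h=\log(\chi/|\sin\theta|)$ is smooth and even on the circle. With a tilde denoting
the (odd) conjugate function, define
\[\Theta=\theta+\tilde h,\qquad v=e^{i(\Phi+\Theta)}.\]
The conjugate of $-\log|\sin\theta|$ is $\pi/2-\theta$ on $(0,\pi)$. So for $\xi>0$
\[\Theta=\vartheta(\xi/\eps_-)+\frac\pi2-\vartheta(1/(\eps_+\xi)),\qquad
\vartheta=\frac\pi2\sgn+(\log\chi_0)^\sim.\]
The function $\vartheta$ is smooth and odd, and $\vartheta=\pi/2+O(\xi^{-1})$,
$\vartheta'=O(\xi^{-2})$ at $+\iy$. In particular
\begin{equation}\label{Theta}
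|\Theta-\pi/2|+|d\Theta/dt|\le Ce^{-d(t)}\qquad(t_-\le t\le t_+).
\end{equation}

For a bounded function $u$ on the circle let $\Gamma(u)$ be the Hankel operator with
matrix $(u_{1-i-j})_{i,j\ge1}$. Equivalently $\Gamma(u)=PuJP$, where $P$ is the
projection onto the orthogonal complement of $H^2$ and $JF(z)=\bar zF(\bar z)$.
The Cayley transform carries this to $L^2(\R,d\xi)$. There $H^2$ becomes the Hardy
space of the upper half-plane and $JF(\xi)=F(-\xi)$, so that $P$ and $J$ commute
with dilations. We write $\|\cdot\|_q$ for the Schatten norms and
\[\langle u,u'\rangle=\tr\Gamma(u)\Gamma(u')^*=\sum_{k\ge1}k\,u_{-k}\overline{u'_{-k}}
=\frac1{4\pi^2}\int_0^\iy s\,\hat u(-s)\overline{\hat u'(-s)}\,ds,\]
where $\hat u(s)=\int ue^{-is\xi}d\xi$. Thus $B=\langle e^{i\Phi},e^{i\Phi}\rangle$.
For symbols with disjoint supports,
\begin{equation}\label{disjoint}
\langle u,u'\rangle=-\frac1{4\pi^2}\iint\frac{u(\xi)\overline{u'(\xi')}}{(\xi-\xi')^2}
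\,d\xi\,d\xi'.
\end{equation}
We abbreviate $\Gamma(v)$ to $\Gamma$. Since $v(-\xi)=\overline{v(\xi)}$, it is a
self-adjoint contraction. In terms of the regularized determinant \cite{Si2},
\begin{equation}\label{det3}
\det(I-\Gamma)=\exp\big(-\tr\Gamma-\tfrac12\|\Gamma\|_2^2\big)\,{\det}_3(I-\Gamma).
\end{equation}
We take this as the definition of the left side, with $\tr\Gamma$ the sum of the
diagonal entries. Using $v=1$ at $\theta=0$ and $v=-1$ at $\theta=\pi$, and
integrating $\sin k\theta/\sin\theta$ term by term, we find
\begin{equation}\label{trace}
\tr\Gamma=\sum_{j\ge1}v_{1-2j}=\frac12-\frac1{2\pi}\int_{-\iy}^\iy\sin(\Phi+\Theta)\,dt.
\end{equation}

\begin{lemma}\label{exact}
There is a constant $c_0$, depending only on $\chi_0$, such that
\[D_n(w_0)=(2\pi)^ne^{-I_n}(\eps_-\eps_+)^{1/8}
\exp\Big(c_0+\int\log\chi\,d\sigma+o(1)\Big)\det(I-\Gamma).\]
\end{lemma}
\proof Write $w_0=e^f\sin\theta$, so that $f=g+h$ with $g=-Q$. Replacing the powers
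of $x$ by monic Chebyshev polynomials of the second kind gives
\[D_n(w_0)=\pi^n2^{-n^2}\det\big((e^f)_{i-j}-(e^f)_{i+j+2}\big)_{i,j=0}^{n-1}.\]
By \cite[Proposition 4.1, case III]{BE}, for smooth even $f$ this determinant equals
\[\exp\Big(nf_0+\frac12\sum_{k\ge1}kf_k^2-\sum_{k\ge1}f_{2k}\Big)
\det\Big(I-\big((e^{-i\tilde f})_{i+j+2}\big)_{i,j\ge n}\Big).\]
If the last factor is read as in (\ref{det3}), both sides are continuous in the
$W^{1,2}$ norm of $f$. So the identity holds for even $f\in W^{1,2}$.

In the equation $\Delta=0$ insert the expansion
$\log|\cos\theta-\cos\theta'|=-\log2-2\sum k^{-1}\cos k\theta\cos k\theta'$.
We obtain $\int\cos k\theta\,d\sigma=kg_k/2$, and from this
\[\Phi=2n\theta+\tilde g,\qquad -I_n=-n^2\log2+ng_0+\tfrac12\sum kg_k^2,\]
\[\int h\,d\sigma=nh_0+\sum kg_kh_k,\qquad
\int\log\sin\theta\,d\sigma=-n\log2-\sum g_{2k}.\]
The first formula shows that the operator above is $\Gamma$. It also shows that
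$f\in W^{1,2}$, because $\Phi\in W^{1,2}$ by Lemma \ref{growth}(i) and (\ref{M}).
The other three give
\[D_n(w_0)=(2\pi)^n\exp\Big(-I_n+\int\log\chi\,d\sigma+\Sigma\Big)\det(I-\Gamma),\]
where
\[\Sigma=\frac12\sum kh_k^2-\sum h_{2k}
=\frac1{4\pi}\int_0^\pi h\,d\Theta-\frac{h(0)+h(\pi)}4+\frac{h_0}4.\]
Here $h_0\to\log2$ and $h(0)=-\log2\eps_-$. Moreover
$h(\eps_-\xi)+\log2\eps_-$ tends to $\log(\chi_0(\xi)/\xi)$ and is
$O(\log(2+\xi))$. Since $d\vartheta$ has mass $\pi/2$ on $(0,\iy)$, the left edge
contributes $(\frac14-\frac18)\log\eps_-$ plus a convergent term. The same holds on
the right.\medskip

The same operator gives the reproducing kernel $K$ of the polynomials of degree less
than $n$ in $L^2(w_0)$. Let $\Pi$ be the projection in $L^2(\R,d\xi)$ onto the space
of functions
\begin{equation}\label{space}
F=e^{i(\Phi+\Theta)/2}\,\sgn\xi\;q(x)\,\big(w_0(x)\,|dx/d\xi|\big)^{1/2},\qquad\deg q<n.
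\end{equation}

\begin{lemma}\label{proj}
Let $E=(I-vJ)/2$. Then $\Pi=E-2EP(I-\Gamma)^{-1}PE$.
\end{lemma}
\proof The operator $vJ$ is a self-adjoint unitary, so $E$ is a projection. On the
circle the functions (\ref{space}) are $z^n\sin\theta\,q(x)\,e^{(f+i\tilde f)/2}$.
They are exactly the $F\in H^2$ with $vJF=-F$. Indeed, after division by the outer
factor this condition reads $z^{2n}F(\bar z)=-F(z)$, which forces $F$ to be an
antireciprocal polynomial. So the range of $\Pi$ is the orthogonal complement of the
range of $EP$ within the range of $E$. On the range of $P$ we have
$(EP)^*EP=(I-\Gamma)/2$. This is invertible, since $\det(I-\Gamma)\ne0$ by Lemma
\ref{exact}, and the formula follows.

\section{Hilbert--Schmidt and Schatten norm estimates}

By a {\em cell} of index $j$, where $j$ is an integer in $[t_-,t_+]$, we mean one of
the two intervals $e^{j-1}\le\pm\xi\le e^{j+1}$. For a $C^1$ function $\omega$ on
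$\R\setminus\{0\}$ put $\|\omega\|=\sup(|\omega|+|\xi\omega'|)$. Set
\[\beta_j=M(j)^{-1/2}+\frac{\kappa_j}{\log(2+M(j))}.\]
By Lemma \ref{growth}, $\beta_j\le C/(1+d(j))$. The next lemma is the place where
convexity takes over the role usually played by smoothness.

\begin{lemma}\label{cell}
Let $\omega$ be supported in a cell of index $j$, with $\|\omega\|\le1$. Then
$u=\omega e^{i\Phi}$ has a continuous $W^{1,2}$ extension $\U$ to the upper
half-plane, supported in $e^{j-1}\le|\xi|\le e^{j+1}$, such that
$\iint|\bar\partial\U|^2\le C\beta_j$. Moreover
\[\Big|\int u\,\frac{d\xi}\xi\Big|\le CM(j)^{-1/2}.\]
\end{lemma}
\proof We may assume that the cell lies in $\xi>0$. The integral of
$|\bar\partial\U|^2$ is conformally invariant, so we work in the variable
$t+iy=\log\xi$. Let $\varphi$ be a smooth function with $\varphi(0)=1$ which vanishes
for $y\ge1$, and put
\[\U=\omega(t)\,\varphi(y)\exp\Big\{i\Big(\frac{1+i}2\Phi(t+y)+\frac{1-i}2\Phi(t-y)\Big)\Big\}.\]
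The $\bar\partial$ derivative of the expression in round brackets is
$\frac i2(p(t+y)-p(t-y))$. Hence, with $H=\Phi(t+y)-\Phi(t-y)$,
\[|\bar\partial\U|\le C\,(1+|p(t+y)-p(t-y)|)\,e^{-H/2}.\]
Write $M=M(j)$, so that $H\ge cMy$. We claim that
\begin{equation}\label{claim}
\int_{j-1}^{j+1}\!\int_0^1\big(1+|p(t+y)-p(t-y)|^2\big)e^{-H/2}\,dy\,dt\le C\beta_j.
\end{equation}
This gives the first statement. By Schwarz's inequality it also gives
$\iint|\bar\partial\U|\,dt\,dy\le C\beta_j^{1/2}M^{-1/2}$, and then Stokes' theorem
gives the second.

To prove (\ref{claim}), let $m_j$ be the restriction of $m/r(j)$ to $[j-3,j+3]$. Its
mass is $\kappa_j$. On $[j-2,j+2]$ the function $\rho/r(j)-\Lambda*m_j$ is bounded
and has bounded derivative. Therefore
\[|p(t+y)-p(t-y)|\le CM\Big(y+y\,(\Lambda*m_j)(t-y)+\int G_y(t-s)\,m_j(ds)\Big),\]
where $G_y(s)=|\Lambda(s+y)-\Lambda(s-y)|$. The first two terms, and the term $1$ in
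(\ref{claim}), contribute $O(1/M)$. Since $|\Lambda'(s)|\le1/|s|$ we have
$G_y(s)\le\big|\log|(s+y)/(s-y)|\big|$, whence
\[\int G_y^2\le Cy,\qquad\int_{|s|>2\sqrt y}G_y^2\le Cy^{3/2}.\]
By Minkowski's inequality, the part of the third term where $|t-s|>2\sqrt y$
contributes at most $CM^2\int y^{3/2}e^{-cMy}dy\le CM^{-1/2}$.

For the remaining part let $\lambda=m_j([t-2\sqrt y,t+2\sqrt y])$. This mass raises
the density throughout $[t-y,t+y]$, so that
\[H\ge cMy\,\big(1+\lambda\log(2/y)\big),\qquad
\lambda e^{-H/2}\le\frac{Ce^{-cMy}}{My\log(2/y)}.\]
By Schwarz's inequality the square of the remaining integral is at most
$\lambda\int G_y(t-s)^2m_j(ds)$. Integrating first over $t$, we see that its
contribution is at most
\[C\kappa_j\int_0^1\frac{Me^{-cMy}}{\log(2/y)}\,dy\le\frac{C\kappa_j}{\log(2+M)}.\]
This proves (\ref{claim}).\medskip

\begin{lemma}\label{sum}
Let $\|\omega\|\le1$ and let $\omega$ be supported where $d(t)\ge L\ge1$. Put
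$u=\omega e^{i\Phi}$. Then

{\rm(i)} $\|\Gamma(u)\|_2^2\le C\sum\beta_j$, summed over the cells which meet the
support of $\omega$;

{\rm(ii)} $\|\Gamma(u)\|_3\le CL^{-1/6}$;

{\rm(iii)} if $\omega$ is supported in one cell, of index $j$, and if $|u'|\le1$ and
$u'$ vanishes on the corresponding interval $e^{j-2}\le\pm\xi\le e^{j+2}$, then
$|\langle u,u'\rangle|\le CM(j)^{-1/2}$.
\end{lemma}
\proof Split $\omega$ into pieces supported in cells, by a smooth partition of unity
in $t$, and let $\U$ be the sum of the extensions from Lemma \ref{cell}. By Stokes'
theorem,
\begin{equation}\label{stokes}
\int uF\,d\xi=2i\iint\bar\partial\U\cdot F
\end{equation}
for $F$ analytic in the upper half-plane and continuous up to the boundary. Take
$F=e^{is\xi}$. Schwarz's inequality in the vertical direction and Plancherel's
theorem in the horizontal direction give
$\|\Gamma(u)\|_2^2\le C\iint|\bar\partial\U|^2$. The supports of the pieces have
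bounded overlap, so (i) follows.

The bilinear form of $\Gamma(u)$ is (\ref{stokes}) with $F$ a product of two $H^2$
functions. Recall the Hardy--Littlewood inequality
$\iint|F|^2\le C\|F\|_{H^1}^2$, and apply it to $F(\xi)\,e^j\xi/(\xi+ie^j)^2$. The
multipliers are $\asymp1$ in modulus on the half-annuli
$\Omega_j=\{e^{j-1}\le|\xi|\le e^{j+1}\}$, and the sum of their moduli is bounded on
$\R$. Thus $\sum_j\|F\|_{L^2(\Omega_j)}\le C\|F\|_{H^1}$, and (\ref{stokes}) shows
that the operator norm of $\Gamma(u)$ is at most $C\max\beta_j^{1/2}$.

Now group together the cells with $2^k\le1+d(j)<2^{k+1}$. The operator belonging to
this group has Hilbert--Schmidt norm at most $C$ and operator norm at most
$C2^{-k/2}$. So its $S_3$ norm is at most $C2^{-k/6}$. Summing over $k$ gives (ii).

For (iii) we use (\ref{disjoint}). If $\xi'$ is in the support of $u'$, the function
$\omega(\xi)\,\xi/(\xi-\xi')^2$ has norm at most $Ce^j/(|\xi'|+e^j)^2$. Apply the
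last statement of Lemma \ref{cell} to it and integrate over $\xi'$.\medskip

We also need a bound for the kernel $K$ near an edge. Put $x=a+\delta_-s$, where now
$s$ may be complex, and
\[\phi(s)=\int_0^1\log|s-y|\,dN(y)
+\int_1^\iy\Big(\log\Big|1-\frac sy\Big|+\frac{\Re s}y\Big)dN(y).\]
The function $Z(x)=\exp(\ell/2+\int\log(x-y)\,d\sigma(y))$ is analytic and
single-valued off $[a,b]$, and $\log|Z|=\phi(s)+\Re A(s)$ with $A$ a real affine
function. Define
\[\K(s,s')=\delta_-\,e^{-A(s)-A(s')}K(x,x').\]
For real $x$ we have $w=|Z|^{-2}e^{-\Delta}$. So the weight which goes with $\K$ is
$e^{-2\phi(s)}$ for $s>0$ and $e^{-2\phi(s)}W(-s)$ for $s<0$.

\begin{lemma}\label{apriori}
If $\Re x\le0$ and $\eta$ is the distance from $s$ to $[0,\iy)$, then
\[\K(s,\bar s)\le Ce^{2\phi(s)}(\eta^{-1}+\eta^{-2}).\]
\end{lemma}
\proof If $\deg q<n$, then $q/Z$ is bounded and analytic off $[a,b]$ and vanishes at
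infinity. So it is the Cauchy integral of its jump, and
\[\Big|\frac{q(x)}{Z(x)}\Big|^2\le\frac1{\pi^2}\int|q|^2w_0\,dy\;
\int_a^b\frac{dy}{\chi(y)\,|y-x|^2}.\]
The integral of $1/\chi$ over $[a,a+\delta_-]$ is $O(\delta_-)$, and likewise on the
right. So the last integral is at most $C\delta_-^{-1}(\eta^{-1}+\eta^{-2})$. Take the
supremum over $q$.

\section{Completion of the proof}

Assume now that the profiles converge to $X_-$ and $X_+$. Call a quantity
{\em local} if it converges to $\lambda(X_-)+\lambda(X_+)$, where $\lambda$ is a real
function which does not depend on the sequence of weights.

Let $\psi$ be smooth, equal to $1$ on $(-\iy,0]$ and to $0$ on $[1,\iy)$. For a large
fixed $L$ put
\[\psi_-=\psi(t-t_--L),\qquad\psi_+=\psi(t_+-t-L),\qquad\psi_0=1-\psi_--\psi_+.\]
These are even functions of $\xi$, and $\psi_0$ is supported where $d\ge L$.

To study the left edge we make the dilation $\xi\to\eps_-\xi$. Write $X=X_-$, and let
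$N_X$ be the limit of $N$. After the dilation $v$ converges locally uniformly to
\[v_X(\xi)=\exp i\big(2\pi\sgn\xi\,N_X(\xi^2)+\vartheta(\xi)\big).\]
So $\Gamma$ converges strongly to $\Gamma_X=\Gamma(v_X)$. By Lemma \ref{growth}(iii)
the functions $\psi_-v$ and $\psi_-e^{i\Phi}$ are bounded in $W^{1,2}$. Hence they
converge in $H^{1/2}$, and their Hankel operators converge in Hilbert--Schmidt norm.

\begin{lemma}\label{inv}
The operators $I-\Gamma$ are uniformly invertible, and $\log\det_3(I-\Gamma)$ is local.
\end{lemma}
\proof Lemma \ref{sum}(ii), applied to $\psi_0e^{i\Theta}$, shows that
\[\|\Gamma-\Gamma(\psi_-v)-\Gamma(\psi_+v)\|_3\le CL^{-1/6}.\]
Taking strong limits we get $\|\Gamma_X-\Gamma(\psi_-v_X)\|_3\le CL^{-1/6}$, so
$\Gamma_X\in S_3$. Each of $\Gamma(\psi_\pm v)$ converges in Hilbert--Schmidt norm
on its own scale. The two scales differ by the factor $\eps_-\eps_+\to0$, and
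dilations by such factors tend weakly to zero. Approximating the two limits by
operators of finite rank, we see that $\Gamma(\psi_\pm v)$ act asymptotically on
orthogonal subspaces. Letting $n\to\iy$ and then $L\to\iy$ gives
\[{\det}_3(I-\Gamma)\to{\det}_3(I-\Gamma_{X_-})\,{\det}_3(I-\Gamma_{X_+}),\qquad
\|\Gamma\|\to\max\|\Gamma_{X_\pm}\|.\]

It remains to show that $\|\Gamma_X\|<1$. For a unimodular $u$, the multiplicity of
$1$ as a singular value of $\Gamma(u)$ is the dimension of
\[\mathcal N(u)=\{F\in H^2:\ uF\perp H^2\}.\]
Suppose that $\mathcal N(v_X)\ne0$. It is finite-dimensional since $\Gamma_X$ is
compact. Let $b_R=(iR-\xi)/(iR+\xi)$. The space $\mathcal N(v_X\bar b_R)$ contains
both $\mathcal N(v_X)$ and $b_R\,\mathcal N(v_X)$. So it has strictly larger
dimension, because multiplication by $b_R$ has no eigenvectors.

On the other hand $\|\bar b_R\|\le C$, so the estimate
$\|\Gamma((1-\psi_-)v_X\bar b_R)\|_3\le CL^{-1/6}$ holds uniformly in $R$. Also
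$b_R\to1$ locally uniformly as $R\to\iy$. Hence $\Gamma(v_X\bar b_R)\to\Gamma_X$ in
norm. The multiplicity of the singular value $1$ cannot drop in such a limit, and we
have a contradiction.\medskip

\begin{lemma}\label{traces}
The quantities $\tr\Gamma$ and $\|\Gamma\|_2^2-B$ are local.
\end{lemma}
\proof By (\ref{trace}) it is enough to consider the values at $\omega=1$ of
\[T_1(\omega)=\int\omega\sin(\Phi+\Theta)\,dt,\qquad
T_2(\omega)=\langle\omega v,v\rangle-\langle\omega e^{i\Phi},e^{i\Phi}\rangle.\]
We show that $T_i(\psi_-)$ converges to a limit depending only on $X_-$ and $L$, and
that
\begin{equation}\label{Tcell}
|T_i(\omega)|\le Ce^{-d(j)/2}
\end{equation}
when $\|\omega\|\le1$ and $\omega$ is supported in a cell of index $j$ with $d(j)\ge5$.
By (\ref{Tcell}), $T_i(\psi_0)=O(e^{-L/2})$ and the limits of $T_i(\psi_\pm)$
converge as $L\to\iy$. This will prove the lemma.

For $T_1(\psi_-)$ use dominated convergence, since $|\Phi+\Theta|\le Ce^{t-t_-}$ for
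$t\le t_-$. For $T_2(\psi_-)$, split the second entry of each inner product by the
cutoff $\psi(t-t_--L-2)$. The near part converges because of the convergence in
$H^{1/2}$, and the far part by (\ref{disjoint}) and dominated convergence.

For $T_1$ the bound (\ref{Tcell}) is contained in Lemma \ref{cell}. For $T_2$, say that
the cell lies in $\xi>0$. Let $\omega'$ be a smooth cutoff on $\xi>0$, equal to $1$
for $|t-j|\le2$ and to $0$ for $|t-j|\ge3$. By Lemma \ref{sum}(iii) we may multiply
both second entries by $\omega'$, with error $O(M(j)^{-1/2})$. By (\ref{Theta}) and
Lemma \ref{sum}(i) we may then replace $v$ by $ie^{i\Phi}$, with error
$O(e^{-d(j)})$. After this the two inner products cancel.\medskip

\begin{lemma}\label{edge}
The quantity $\log\big(D_n(w)/D_n(w_0)\big)$ is local.
\end{lemma}
\proof The ratio is the Fredholm determinant
\begin{equation}\label{fred}
\sum_{k\ge0}\frac1{k!}\int\det\big(K(x_i,x_j)\big)_{i,j=1}^k\prod_{i=1}^k(w-w_0)(x_i)\,dx_i.
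\end{equation}
The nonnegative function $w-w_0$ is supported in the two regions $x\le a+\delta_-$ and
$x\ge b-\delta_+$. We use the variable $s$ of Section 3 in the first, and its analogue
in the second.

By Lemma \ref{growth}(iii) the functions $N$ are uniformly H\"older continuous on
bounded intervals and are $O(y^{3/2})$ at infinity. So $\phi$ converges locally
uniformly in the plane. It follows that the normalized form of $w-w_0$, which is
$e^{-2\phi}W(-s)$ for $s<0$ and $e^{-2\phi}(1-\chi)$ for $0<s<1$, converges in
$L^1_{\rm loc}$.

Since $\log\K(s,\bar s)$ is subharmonic and $\log\eta$ is locally integrable, Lemma
\ref{apriori} shows that $\K(s,\bar s)$ is locally bounded. By Schwarz's inequality
the entire functions $\K(s,s')$ form a normal family. So do the corresponding kernels
with one argument at each edge.

By Lemmas \ref{proj} and \ref{inv}, the dilated projections $\Pi$ converge strongly
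to the operator given by the same formula with $v_X$ and $\Gamma_X$. By
(\ref{space}), for $s,s'>0$ the kernel of $\Pi$ is $\K(s,s')$ times factors which
converge locally uniformly to nonzero limits depending only on $X_-$. Hence $\K$ has
only one limit point, and this depends only on $X_-$. A fixed function on the scale
of the right edge tends weakly to zero on the scale of the left edge. So the strong
convergence also shows that the kernel with one argument at each edge tends to zero.

Finally, $e^{-2\phi(s)}\K(s,s)W(-s)\le CW(-s)$ for $s\le-1$, and this is uniformly
integrable by Lemma \ref{growth}(iv). Hadamard's inequality therefore allows us to pass
to the limit in (\ref{fred}). The limiting kernel is block diagonal, so the limit is a
product of two Fredholm determinants, one for each edge. Each is at least $1$.\medskip

The term $\int\log\chi\,d\sigma$ in Lemma \ref{exact} is also local, by Lemma
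\ref{growth}(iii), and $(\eps_-\eps_+)^{1/8}\sim(\delta_-\delta_+/(b-a)^2)^{1/16}$.
We insert (\ref{det3}) in Lemma \ref{exact} and let $\log\tau$ be the sum of all the
local terms, with $c_0$ shared equally between the edges. Thus $\tau(X)$ is the product
of $\det_3(I-\Gamma_X)$, the Fredholm determinant from Lemma \ref{edge}, and the
exponential of convergent integrals. We have proved

\begin{theorem}
Every sequence of log-concave weights has a subsequence along which both profiles
converge, and (\ref{main}) holds along any such subsequence. In particular there are
absolute constants $c$, $C$ and $n_0$ such that, for every log-concave weight and every
$n\ge n_0$,
\[c\le\frac{D_n(w)}{(2\pi)^ne^{-I_n-B/2}}
\left(\frac{(b-a)^2}{\delta_-\delta_+}\right)^{1/16}\le C.\]
\end{theorem}

The second statement follows from the first by contradiction.

\section{The bulk term and the explicit constants}

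\begin{theorem}
For all log-concave weights $B\le C\log\log n$. There is a sequence of log-concave
weights for which $B\ge c\log\log n$.
\end{theorem}
\proof The operators $\Gamma(\psi_\pm e^{i\Phi})$, with $L$ fixed, have bounded
Hilbert--Schmidt norms. There are $O(\log n)$ cells and $\beta_j\le C/(1+d(j))$. So the
upper bound follows from Lemma \ref{sum}(i).

For the example we give $Q$ about $d$ corners in the cell at distance $d$ from the
edge. Let $T=[\frac12\log n]$ and
\[s_k=\sqrt k-T\quad(1\le k\le T^2),\qquad m=\lambda\sum_kk^{-1/2}\delta_{s_k}.\]
Let $\sigma$ have density $\Lambda*m$, with $\lambda$ chosen so that its mass is $n$.
Then $\lambda\asymp n$. Put $Q=2\int\log|x-y|\,d\sigma(y)$ on $[-1,1]$ and $Q=\iy$
elsewhere. The proof of Lemma \ref{green}, read backwards, shows that $Q$ is convex.
Its equilibrium measure is $\sigma$.

For large $k$ put
\[M_k=e^{2\sqrt k}\asymp\lambda\sech^2s_k,\qquad\xi_k=e^{s_k},\qquad
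\ell_k=\xi_k/M_k,\qquad y=(\xi-\xi_k)/\ell_k.\]
For $|t-s_k|\le c/\sqrt k$ the atoms other than $s_k$ contribute to $\rho$ a function
which is $O(\lambda)$ and has derivative $O(\lambda\log k)$. The atom at $s_k$
contributes $\lambda k^{-1/2}(2\sqrt k+\log(2/|y|)+O(|y|/M_k))$. Hence for
$|y|\le M_k^{1/4}$,
\[\Phi=\Phi(\xi_k)+\alpha_ky-\gamma_k\,y\log|y|+O(M_k^{-1/4}),\qquad
\alpha_k\asymp1,\quad\gamma_k\asymp k^{-1/2}.\]
Let $F_k=\ell_k^{-1}(y+i)^{-4}$. For $\alpha>0$, contour integration gives
\[\int\frac{e^{i\alpha y}}{(y+i)^4}\,dy=0,\qquad
\Big|\int\frac{y\log|y|\,e^{i\alpha y}}{(y+i)^4}\,dy\Big|
=\pi\int_0^\iy\frac{ye^{-\alpha y}}{(1+y)^4}\,dy.\]
Expanding $e^{i\Phi}$ to first order in $\gamma_k$, we conclude that
$|\int e^{i\Phi}F_k\,d\xi|\ge ck^{-1/2}$ for $k\ge k_0$.

If $F$ is a linear combination of the $F_k$, then $\hat F$ is supported in $(0,\iy)$ and
\[\Big|\int e^{i\Phi}F\,d\xi\Big|^2\le CB\int_0^\iy|\hat F(s)|^2\,\frac{ds}s.\]
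For the quadratic form on the right, the Gram matrix of the $F_k$ has entries of modulus
\[\frac{C(\ell_k\ell_{k'})^3}{|\ell_k+\ell_{k'}+i(\xi_k-\xi_{k'})|^6}.\]
The diagonal entries are constant and the others are at most
$C(\min(k,k')/M_kM_{k'})^3$. So the Gram matrix is bounded, and Bessel's inequality gives
\[CB\ge\sum_{k_0\le k\le T^2}\Big|\int e^{i\Phi}F_k\,d\xi\Big|^2\ge c\log T.\]
This completes the proof.\medskip

Suppose now that the profiles converge and that $\sum\kappa_j$ is bounded, the sum being
over the indices of the cells. For $\omega$ as in (\ref{Tcell}), Lemma \ref{sum} gives
\[|\langle\omega e^{i\Phi},e^{i\Phi}\rangle|\le C\sum_{|k-j|\le4}\beta_k,\]
and now $\sum_{d(j)\ge L}\beta_j=O(1/L)$. So the proof of Lemma \ref{traces} shows that
$B$ itself is local. Then (\ref{main}) holds without the factor $e^{-B/2}$ and with
$\tau$ replaced by another function $\tau^*$ of the profile. The value of $\tau^*$ can
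be read off from any one example.

\begin{theorem}
Formula (\ref{soft}) holds under the conditions stated there.
\end{theorem}
\proof Here $\sigma/n$ does not depend on $n$, and we take $[a,b]=[-1,1]$. The H\"older
condition makes $V_\pm$ finite. Since $r(t)\ge cne^{-|t|}$, it follows that
$\sum\kappa_j$ is bounded. Because $\Delta$ is nonincreasing to the left of $a$, we have
$2\int(y-a)^{-1}d\sigma(y)\le-nV'(a)$. Thus $c_1=0$ in Lemma \ref{green}, and likewise
$c_2=0$. That lemma and dominated convergence now give
\[\sigma([a,a+y])\sim\frac{4\sqrt2}{3\pi}\,nV_-\,y^{3/2}\qquad(y\to0).\]
So $N(s)\to s^{3/2}$ and $\delta_\pm/(b-a)\sim(3\pi/16nV_\pm)^{2/3}$.

By the H\"older condition $nV(a+\delta_-s)$ is affine in $s$, up to $o(1)$, on bounded
intervals. Hence so is $\Delta+2\phi$. Since $\Delta=0$ for $s>0$, the limit of $W$ is
determined by the limit of $N$. Thus all the weights in question have the same limiting
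profile. For $V=2x^2$ we have $V_\pm=1$, and the exact Hermite determinant gives
$D_n\sim(2\pi)^ne^{-I_n+\zeta'(-1)}n^{-1/12}$. So at a soft edge
\[\tau^*=(16/3\pi)^{1/24}\,e^{\zeta'(-1)/2},\]
and (\ref{soft}) follows.\medskip

\noindent{\bf Remark}. For the Laguerre weight with $\nu\ge0$ we have
$\kappa_j=O(1/M(j))$ and $D_n=G(1+n)G(1+n+\nu)/G(1+\nu)$, where $G$ is the Barnes
function. The Marchenko--Pastur law gives
\[-I_n=\frac{n^2}2\log n+\frac{(n+\nu)^2}2\log(n+\nu)-\frac{\nu^2}2\log\nu-\frac32n(n+\nu),\]
and $\delta_-/(b-a)\sim(Y/4n)^2$, $\delta_+/(b-a)\sim(3\pi/4n)^{2/3}$, where
$Y-\nu\arctan(Y/\nu)=\pi$. The right edge is soft, so at the left edge
\[\tau^*=2^{1/6}\,Y^{-1/8}\,e^{3\zeta'(-1)/2}\,
\frac{(2\pi)^{\nu/2}\,\nu^{\nu^2/2}\,e^{-3\nu^2/4}}{G(1+\nu)}.\]
As a check, this tends to the soft edge value as $\nu\to\iy$. Also, two edges with
$\nu=0$ reproduce the classical constant $2^{1/12}e^{3\zeta'(-1)}$ for the Hilbert matrix.

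\section{Perturbations of arbitrary weights}

Let $\mu$ be a determinate measure on $\R$ with $\mu'>0$ almost everywhere. For $z_0$
in the upper half-plane put
\[\E(z)=\frac{(z-\bar z_0)K_n(z,\bar z_0)}{(\Im z_0\;K_n(z_0,\bar z_0))^{1/2}},\qquad
\E^*(z)=\overline{\E(\bar z)},\qquad b_n=\E^*/\E.\]
The Christoffel--Darboux formula can be written
\begin{equation}\label{CD}
K_n(x,y)=\frac{\E^*(x)\E(y)-\E(x)\E^*(y)}{2i(x-y)}.
\end{equation}
So $b_n$ is a Blaschke product vanishing at $z_0$. By \cite[Theorem 19]{dB}, $K_n$ is
also the reproducing kernel for the polynomials of degree less than $n$ with respect to
$d\mu_n=dx/\pi|\E|^2$. Thus $\mu_n$ and $\mu$ have the same moments up to order $2n-2$,
and by determinacy $\mu_n\to\mu$ weakly. Consider the probability measures
\[d\nu_n=\frac{|K_n(x,\bar z_0)|^2}{K_n(z_0,\bar z_0)}\,d\mu
=\frac{\Im z_0\,|\E|^2}{|x-z_0|^2}\,d\mu,\qquad
d\varpi=\frac{\Im z_0\,dx}{\pi|x-z_0|^2}.\]
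The first part of the next proof adapts the approach of M\'at\'e, Nevai and Totik
\cite{MNT} to Rakhmanov's theorem.

\begin{lemma}\label{poisson}
As $n\to\iy$, $\nu_n\to\varpi$ in total variation and $b_n\to0$ weak$^*$ in $L^\iy(\R)$.
\end{lemma}
\proof The absolutely continuous part of $\nu_n$ is $f_n\varpi$, where
$f_n=\pi|\E|^2\mu'$. For bounded continuous $\varphi\ge0$, H\"older's inequality gives
\[\Big(\int(\varphi\mu'/\varpi')^{1/3}d\varpi\Big)^3
\le\Big(\int f_n^{1/2}d\varpi\Big)^2\int\varphi\,d\mu_n.\]
Let $n\to\iy$. Then let $\varphi$ tend in $L^1(\mu)$ to the function which equals
$\varpi'/\mu'$ almost everywhere and vanishes on a carrier of the singular part of
$\mu$. We get $\liminf\int f_n^{1/2}d\varpi\ge1$. Since $\int f_n\,d\varpi\le1$, it
follows that $f_n^{1/2}\to1$ in $L^2(\varpi)$. This proves the first statement.

If $z_0$ is replaced by another point $z_1$, then by (\ref{CD}) the function $f_n$ is
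multiplied by
\[\frac{|1-\bar\gamma b_n|^2}{1-|\gamma|^2},\qquad\gamma=b_n(z_1).\]
This ratio must tend to $1$ in measure. But $b_n(z_0)=0$, so $b_n$ is uniformly
distributed on the unit circle under $\varpi$. Therefore $b_n(z_1)\to0$ for every
$z_1$, which is the second statement.\medskip

Let $\mathcal L$ be the class of complex functions on $\R$ which satisfy
\[|g(x)-g(y)|\le\frac{C_g\,|x-y|}{(1+x^2)^{1/2}(1+y^2)^{1/2}},\]
and for $g\in\mathcal L$ put
\[\mathcal V(g)=\frac1{4\pi^2}\iint\Big(\frac{g(x)-g(y)}{x-y}\Big)^2dx\,dy.\]

\begin{theorem}
{\rm(i)} Let $\mu$ be a measure on $\R$ with finite moments and $\mu'>0$ almost
everywhere. Then
\[\frac{D_n(e^g\mu)}{D_n(\mu)}\sim
\exp\Big\{\int g(x)K_n(x,x)\,d\mu(x)+\tfrac12\mathcal V(g)\Big\}\]
holds for all $g\in\mathcal L$ if and only if $\mu$ is determinate.

{\rm(ii)} Let $\mu$ be a measure on $[0,\iy)$ with finite moments and $\mu'>0$ almost
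everywhere there. Then (\ref{ratio}) holds for all $g$ with $g(x^2)\in\mathcal L$ if and
only if $\mu$ is determinate.
\end{theorem}
\proof Suppose that $\mu$ is determinate and $g$ is real. As in \cite{J}, we
differentiate $\log D_n(e^{sg}\mu)$ with respect to $s$. At $s=0$ the first derivative
is $\int gK_n\,d\mu$ and the second is
\[\mathcal V_n=\frac12\iint(g(x)-g(y))^2K_n(x,y)^2\,d\mu(x)\,d\mu(y).\]
In case (i), take $z_0=i$ in (\ref{CD}). Then
\[\mathcal V_n=\frac14\iint\Big(\frac{g(x)-g(y)}{x-y}\Big)^2(1+x^2)(1+y^2)
\big(1-\Re\,b_n(x)\overline{b_n(y)}\big)\,d\nu_n(x)\,d\nu_n(y).\]
So $\mathcal V_n\le C_g^2/2$, and $\mathcal V_n\to\mathcal V(g)$ by Lemma \ref{poisson}.

By M.~Riesz's criterion, $\mu$ is determinate if and only if the polynomials are dense
in $L^2((1+x^2)\mu)$. Since $g$ is bounded, every measure $e^{sg}\mu$ therefore satisfies
our hypotheses. So the second derivative converges boundedly to $\mathcal V(g)$ for all
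$s$, and integrating twice gives the formula.

In case (ii) let $\mu^\circ$ be the even measure whose image under $x\mapsto x^2$ is
$\mu$. It is determinate \cite{Si}. If $K^\circ$ is its kernel of order $2n$, then
\[K_n(x^2,y^2)=\tfrac12\big(K^\circ(x,y)+K^\circ(x,-y)\big).\]
Insert this in $\mathcal V_n$. By case (i) the two squares together tend to
$\frac12\mathcal V(g(x^2))$. For $\mu^\circ$ and $z_0=i$ we have
$\E(-y)=-\overline{\E(y)}$, and so
\[(x^2-y^2)\,K^\circ(x,y)K^\circ(x,-y)=\tfrac12|\E(x)\E(y)|^2\,\Re\big(b_n(x)-b_n(y)\big).\]
The function $(g(x^2)-g(y^2))^2(1+x^2)(1+y^2)/(x^2-y^2)$ is bounded. Hence the cross term
is bounded, and it tends to zero by Lemma \ref{poisson}. Integrating twice as before gives
(\ref{ratio}).

For complex $g=g_1+ig_2$, apply what has been proved to $s_1g_1+s_2g_2$ with $s_1,s_2$
real. After the linear term is removed, the ratio is an entire function of $(s_1,s_2)$
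whose modulus is at most its value at $(\Re s_1,\Re s_2)$. So Vitali's theorem applies.

Finally suppose that $\mu$ is indeterminate. Then $K_n(x,x)$ is locally bounded,
uniformly in $n$ \cite{Si}. Take a smooth nonzero $g\ge0$ with compact support. The
ratio $D_n(e^{-sg}\mu)/D_n(\mu)$ is at most $1$ for $s>0$. The formula would make it at
least $\exp(-C's+c's^2)$ in the limit, with $c'>0$. This is false for large
$s$.\medskip

For $d\mu=x^\nu e^{-x}dx$, part (ii) contains the Szeg\H o-type factor of \cite{BCW},
with the linear term left as an integral of the Laguerre kernel.

We have evaluated $\tau^*$ in closed form only for the soft edge and the Laguerre edges.
It would be interesting to know it for other profiles, and to extend (\ref{main}) to
weights whose equilibrium measure is supported on several intervals. There one expects a
theta function, as in \cite{CFWW}, and the same factor $\delta^{1/16}\tau(X)$ from each
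edge.

\end{document}
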